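\documentclass[a4paper,12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Products in $\cH^1$ and $\BMO$ without wavelets]
{Products of functions in $\cH^1(\R^n)$ and $\BMO(\R^n)$ without wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Bonami, Grellier and Ky that the
product of $f\in\cH^1(\R^n)$ and $g\in\BMO(\R^n)$ splits, bilinearly and
continuously, into a part in $L^1(\R^n)$ and a part in $\cH^{\log}(\R^n)$.
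The integrable part is $\int_0^\infty(\psi_t*f)(\psi_t*g)\,dt/t$. When $f$ is
an atom, what remains is a molecule plus a multiple of the atom, so that
neither wavelets nor Hardy space estimates for paraproducts are needed. The
same method gives the endpoint div-curl lemma.
\end{abstract}
\maketitle

\section{Introduction}

The pointwise product of $f\in\cH^1(\R^n)$ and $g\in\BMO(\R^n)$ need not be
locally integrable. Bonami, Iwaniec, Jones and Zinsmeister \cite{BIJZ} gave it
a meaning through the $\cH^1$-$\BMO$ duality: Schwartz functions multiply
$\BMO(\R^n)$ into itself, and
\begin{equation}\label{product}
\langle fg,\varphi\rangle:=\langle\varphi g,f\rangle,\qquad\varphi\in\cS(\R^n),
\end{equation}
defines a tempered distribution. They split it into an integrable function and
an element of a weighted Hardy-Orlicz space, in a way that is not linear in
$f$. Bonami, Grellier and Ky \cite{BGK} then found a bilinear splitting, whose
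second term lies in the smaller space $\cH^{\log}(\R^n)$ recalled in Section 2.

The purpose of this note is to give a simpler proof of their theorem. Fix a
real, radial, smooth function $\psi$, supported in the unit ball and of mean
zero, such that
\[
\int_0^\infty|\widehat\psi(t\xi)|^2\,\frac{dt}t=1\qquad(\xi\neq0).
\]
Any nonzero function with the other properties has a multiple that satisfies
this identity. With $\psi_t(x):=t^{-n}\psi(x/t)$, put
\begin{equation}\label{ST}
S(f,g):=\int_0^\infty(\psi_t*f)(\psi_t*g)\,\frac{dt}t,\qquad
T(f,g):=fg-S(f,g).
\end{equation}

\begin{theorem}\label{main}
For $f\in\cH^1(\R^n)$ and $g\in\BMO(\R^n)$, the integral in \eqref{ST}
converges absolutely almost everywhere. Thus $fg=S(f,g)+T(f,g)$ with $S$ and
$T$ bilinear, and these operators are continuous:
\[
\|S(f,g)\|_{L^1}\leq C\|f\|_{\cH^1}\|g\|_{\BMO},\qquad
\|T(f,g)\|_{\cH^{\log}}\leq C\|f\|_{\cH^1}\|g\|_{\BMO^+}.
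\]
\end{theorem}

The operator $S$ is a continuous version of the diagonal wavelet sum used in
\cite{BGK}, and the idea of subtracting it from the product is the
renormalization of Dobyinsky and Meyer (see \cite{Do}). In \cite{BGK} the
remainder is expanded into two paraproducts, which are estimated separately.
Here it is never expanded. Let $a$ be an atom, and let $b$ be $g$ minus its
mean near the support of $a$. Then $ab$ and $S(a,b)$ are square integrable,
decay at infinity, and \emph{have the same integral}, by Plancherel's theorem.
So their difference is in $\cH^1(\R^n)$.

This observation replaces Daubechies' wavelets, the wavelet characterizations
of $\cH^1$ and $\BMO$, the decomposition into wavelet atoms, and the
$L^2\times L^2\to\cH^1$ bound for paraproducts. Since \eqref{ST} applies
directly to all $f$ and $g$, we also avoid extending $S$ and $T$ by density,
and with it the completeness of $\cH^{\log}$. Besides Plancherel's theorem we
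use four textbook results: the maximal theorem, the John-Nirenberg inequality,
the ordinary atomic decomposition, and the Littlewood-Paley inequality in
$L^4$.

The other ideas in the proof are known. The generalized H\"older inequality
and the way of summing over atoms come from \cite{BIJZ,BGK}, and molecules from
Coifman and Weiss \cite{CW}; we prove what we need of them. Ky \cite{Ky}
noticed, in his work on commutators, that the diagonal wavelet sum of a wavelet
atom and a $\BMO$ function lies in $L^q$ for $1<q<2$. Our inequality
\eqref{pointwise} is akin to his estimates for the commutator of the grand
maximal operator.

An earlier simplification of \cite{BGK} is due to Bakas, Pott,
Rodr\'iguez-L\'opez and Sola \cite{BPRS}. It treats the periodic case, by means
of dyadic paraproducts and an atomic theory of dyadic $\cH^{\log}$. Arias and
Rodr\'iguez-L\'opez \cite{AR} use continuous paraproducts when $g$ is in the
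smaller, local space $\mathrm{bmo}(\R^n)$. The extensions of the theorem to
spaces of homogeneous type \cite{FYL} and to Hardy-Orlicz spaces \cite{ZF} rely
on wavelets.

The method also gives the second theorem of \cite{BGK}, which improved a result
of \cite{BFG}.

\begin{theorem}\label{divcurl}
Let $F$ be a curl-free and $G$ a divergence-free vector field on $\R^n$. If one
has components in $\cH^1(\R^n)$ and the other in $\BMO(\R^n)$, then $F\cdot G$,
defined by \eqref{product}, belongs to $\cH^{\log}(\R^n)$.
\end{theorem}

Section 2 contains the definitions and the H\"older inequality, and Section 3
the classical tools. The key estimate is in Section 4. Theorem \ref{main} is
deduced from it in Section 5, and Theorem \ref{divcurl} is proved in Section 6.
Constants $C$ depend only on $n$ and $\psi$.

\section{The space $\cH^{\log}(\R^n)$ and a H\"older inequality}

We keep the definitions of \cite{BGK}. The function
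\[
\theta(x,t):=\frac t{\log(e+|x|)+\log(e+t)},\qquad x\in\R^n,\ t\geq0,
\]
increases with $t$ and is at most $t$. The quasi-norm $\|u\|_{L^{\log}}$ is the
infimum of the $\lambda>0$ such that $\int\theta(x,|u(x)|/\lambda)\,dx\leq1$.
The grand maximal function of $u\in\cS'(\R^n)$ is
$\cM u(x):=\sup|u*\Phi_t(x)|$, the supremum being over $t>0$ and all
$\Phi\in\cS(\R^n)$ with
\begin{equation}\label{class}
|\Phi(x)|+|\nabla\Phi(x)|\leq(1+|x|)^{-n-1}.
\end{equation}
The spaces $\cH^1(\R^n)$ and $\cH^{\log}(\R^n)$ are defined by the finiteness
of $\|u\|_{\cH^1}:=\|\cM u\|_{L^1}$ and
$\|u\|_{\cH^{\log}}:=\|\cM u\|_{L^{\log}}$. Writing $g_Q$ for the mean of $g$
on a cube $Q$, and $\Q:=[0,1)^n$, we set
\[
\|g\|_{\BMO}:=\sup_Q\frac1{|Q|}\int_Q|g-g_Q|,\qquad
\|g\|_{\BMO^+}:=\|g\|_{\BMO}+|g_\Q|.
\]

One integrable weight is used throughout, namely
\[
w(x):=(e+|x|)^{-n-1}.
\]
Let $\|g\|_{\BMO^+}\leq1$. The John-Nirenberg inequality \cite[Ch.~IV]{St}
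states that $\int_Qe^{\alpha|g-g_Q|}\leq C|Q|$ for all cubes $Q$, if
$\alpha=\alpha(n)>0$ is small enough. For $Q_k:=[-2^k,2^k]^n$, comparing
successive means gives $|g_{Q_k}|\leq1+2^n(k+1)$. Fix $\alpha$ so that also
$2^n\alpha<\log2$. Summing over $Q_0$ and the sets $Q_k\setminus Q_{k-1}$, we
get
\begin{equation}\label{JN}
\int e^{\alpha|g|}\,w\leq C\sum_{k\geq0}2^{-k}e^{2^n\alpha k}\leq C.
\end{equation}
By homogeneity it follows that, for every $g\in\BMO(\R^n)$,
\begin{equation}\label{L4}
\|g-g_\Q\|_{L^4(w)}=\Big(\int|g-g_\Q|^4\,w\Big)^{1/4}\leq C\|g\|_{\BMO}.
\end{equation}

\begin{proposition}\label{holder}
If $\|g\|_{\BMO^+}\leq1$ and $u\in L^1(\R^n)$, then
\[
\|(1+|g|)u\|_{L^{\log}}\leq C\|u\|_{L^1}.
\]
\end{proposition}

\begin{proof}
Let $\gamma:=\alpha(1+|g|)$. By \eqref{JN} there is $\delta=\delta(n)\in(0,1)$
such that $v:=\delta e^\gamma w$ has integral at most $1/2$. Put
$K:=n+1+\log(1/\delta)$. We may assume that $u\geq0$ and $\int u=1/(2K)$. Where
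$u\gamma\leq v$, we have $\theta(x,u\gamma)\leq v$. Where $u\gamma>v$, taking
logarithms gives
\[
\gamma\leq K\big(\log(e+|x|)+\log(e+u\gamma)\big),
\]
that is, $\theta(x,u\gamma)\leq Ku$. Hence $\int\theta(x,u\gamma)\,dx\leq1$,
which is the claim with $C=2K/\alpha$.
\end{proof}

\section{Prerequisites on atoms, square functions and molecules}

A \emph{unit atom} is a function $a$ supported in the unit ball, with
$|a|\leq1$ and $\int a=0$. An \emph{atom} is a function
$r^{-n}a((x-x_0)/r)$, where $a$ is a unit atom, $r>0$ and $x_0\in\R^n$. We use
the following results from \cite{St}.

\smallskip
\emph{Atomic decomposition} (Ch.~III, \S2). Every $f\in\cH^1(\R^n)$ is a sum
$\sum_\ell\mu_\ell a_\ell$, convergent in $\cH^1$ and in $L^1$, where the
$a_\ell$ are atoms and $\sum_\ell|\mu_\ell|\leq C\|f\|_{\cH^1}$.

\smallskip
\emph{Maximal theorem} (Ch.~I, \S3 and Ch.~II, \S2). The Hardy-Littlewood
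maximal operator $M$ is bounded on $L^2(\R^n)$, and $|\Phi_t|*|u|\leq CMu$ for
$\Phi$ as in \eqref{class}.

\smallskip
\emph{Littlewood-Paley inequality} (Ch.~I, \S6.3). We have
\begin{equation}\label{LP}
\|\cG u\|_{L^4}\leq C\|u\|_{L^4},\qquad\text{where }\
\cG u:=\Big(\int_0^\infty|\psi_t*u|^2\,\frac{dt}t\Big)^{1/2}.
\end{equation}

Our \emph{molecules} are the functions $m$ of mean zero in $L^2(1/w)$. This
space embeds in $L^1(\R^n)$ by the Cauchy-Schwarz inequality. For $b=1$, the
next lemma is the classical fact that molecules lie in $\cH^1(\R^n)$.

\begin{lemma}\label{molecule}
If $m$ is a molecule and $b\in L^4(w)$, then
\[
\int|b|\,\cM m\leq C\|b\|_{L^4(w)}\|m\|_{L^2(1/w)}.
\]
\end{lemma}

\begin{proof}
Write $m=w^{1/2}u$ and assume that $\|u\|_{L^2}=1$. We claim that
\begin{equation}\label{Mm}
\cM m(x)\leq Cw(x)^{1/2}Mu(x)+C(1+|x|)^{-n-1/2}.
\end{equation}
For $|x|\leq1$ this follows from $|m|\leq|u|$. Let $|x|>1$ and
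$E:=\{y:|y|<|x|/2\}$. Since $m$ has mean zero, $m*\Phi_t(x)$ is equal to
\[
\int_Em(y)\big(\Phi_t(x-y)-\Phi_t(x)\big)\,dy-\Phi_t(x)\int_{E^c}m
+\int_{E^c}m(y)\Phi_t(x-y)\,dy.
\]
By \eqref{class}, $|\Phi_t(z)|\leq|z|^{-n}$ and
$|\nabla\Phi_t(z)|\leq|z|^{-n-1}$. So the Cauchy-Schwarz inequality bounds the
first two terms by
\[
C|x|^{-n-1}\Big(\int_E|y|^2w(y)\,dy\Big)^{1/2}
+|x|^{-n}\Big(\int_{E^c}w\Big)^{1/2}\leq C|x|^{-n-1/2}.
\]
The third is at most $Cw(x)^{1/2}Mu(x)$, because $w(y)\leq Cw(x)$ on $E^c$.
This proves \eqref{Mm}. H\"older's inequality now gives
\[
\int|b|\,\cM m\leq C\|b\|_{L^2(w)}\|Mu\|_{L^2}
+C\|b\|_{L^4(w)}\Big(\int\frac{dx}{(1+|x|)^{n+1/3}}\Big)^{3/4},
\]
and both terms are at most $C\|b\|_{L^4(w)}$.
\end{proof}

\section{The $L^2$ estimate for a unit atom}

Let $S^+(f,g):=\int_0^\infty|\psi_t*f|\,|\psi_t*g|\,dt/t$.

\begin{lemma}\label{key}
If $a$ is a unit atom and $b\in L^4(w)$, then
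\[
\|S^+(a,b)\|_{L^2(1/w)}\leq C\|b\|_{L^4(w)}\qquad\text{and}\qquad
\int S(a,b)=\int ab.
\]
\end{lemma}

\begin{proof}
For the inequality, let $\|b\|_{L^4(w)}=1$. Note that $\psi_t*a(x)=0$ when
$|x|>1+t$.

The scales $t\leq1$ therefore contribute only for $|x|\leq2$, where we may
replace $b$ by $b_0:=b\chi_{\{|y|\leq3\}}$. By the Cauchy-Schwarz inequality in
$t$, their contribution is at most $\chi_{\{|x|\leq2\}}\,\cG a\,\cG b_0$. By
\eqref{LP}, its norm in $L^2(1/w)$ is at most
$C\|a\|_{L^4}\|b_0\|_{L^4}\leq C$.

A scale $t>1$ contributes only for $|x|\leq2t$. There
\begin{align*}
|\psi_t*a(x)|&=\Big|\int a(y)\big(\psi_t(x-y)-\psi_t(x)\big)\,dy\Big|
\leq Ct^{-n-1},\\
|\psi_t*b(x)|&\leq C\Big(t^{-n}\int_{|y|\leq3t}|b|^4\Big)^{1/4}\leq Ct^{1/4}.
\end{align*}
Integrating the product against $dt/t$ over $t\geq\max(1,|x|/2)$ gives at most
$C(1+|x|)^{-n-3/4}$, which belongs to $L^2(1/w)$. This proves the inequality.

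It follows that both sides of the identity are continuous linear forms in
$b\in L^4(w)$. So we may assume that $b$ has compact support, and hence that
$b\in L^2(\R^n)$. As $\widehat\psi$ is real and even, the theorems of Fubini
and Plancherel give
\[
\int S(a,b)=\int\widehat a(\xi)\,\widehat b(-\xi)
\Big(\int_0^\infty|\widehat\psi(t\xi)|^2\,\frac{dt}t\Big)\frac{d\xi}{(2\pi)^n}
=\int ab.\qedhere
\]
\end{proof}

\section{Products of functions in $\cH^1(\R^n)$ and $\BMO(\R^n)$}

We first combine the last two lemmas for a single atom.

\begin{lemma}\label{atom}
Let $a$ be an atom and $g\in\BMO(\R^n)$. There is a constant $c$ such that the
function $m:=ag-S(a,g)-ca$ satisfies
\[
\int\Big(S^+(a,g)+\cM m+|g-c|\,\cM a\Big)\leq C\|g\|_{\BMO}.
\]
\end{lemma}

\begin{proof}
Replace $a$ by $r^na(x_0+r\,\cdot)$ and $g$ by $g(x_0+r\,\cdot)$. The integrand
is then transformed in the same way as $a$, so neither side changes. We may
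thus assume that $a$ is a unit atom.

Take $c:=g_\Q$ and $b:=g-c$, so that $\|b\|_{L^4(w)}\leq C\|g\|_{\BMO}$ by
\eqref{L4}. Since $\psi_t*g=\psi_t*b$, we have $S^+(a,g)=S^+(a,b)$ and
\[
m=ab-S(a,b).
\]
Lemma \ref{key} bounds the integral of $S^+(a,b)$. As $a$ is bounded and
supported in the unit ball, it also shows that $m$ is a molecule with
$\|m\|_{L^2(1/w)}\leq C\|g\|_{\BMO}$. The other two integrals are bounded by
Lemma \ref{molecule}, applied to the pairs $(m,1)$ and $(a,b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $f=\sum_\ell\mu_\ell a_\ell$ be an atomic decomposition, and let $c_\ell$
and $m_\ell$ be given by Lemma \ref{atom} for $a_\ell$. The series converges in
$L^1$, so $\psi_t*f=\sum_\ell\mu_\ell\,\psi_t*a_\ell$ at every point. Hence
\[
\int S^+(f,g)\leq\sum_\ell|\mu_\ell|\int S^+(a_\ell,g)
\leq C\|f\|_{\cH^1}\|g\|_{\BMO}.
\]
This proves the assertions on $S$. By Fubini's theorem, it also shows that
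$S(f,g)=\sum_\ell\mu_\ell S(a_\ell,g)$ in $L^1$.

The series for $f$ converges in $\cH^1$ as well, so \eqref{product} gives
$fg=\sum_\ell\mu_\ell a_\ell g$ in $\cS'(\R^n)$. Here $a_\ell g$ is the
pointwise product, since on atoms the duality is given by the integral.
Subtracting, we find that for every constant $z$,
\[
T(f,g)=zf+\sum_\ell\mu_\ell\big(m_\ell+(c_\ell-z)a_\ell\big)
\qquad\text{in }\cS'(\R^n).
\]
Fix $x$, choose $z=g(x)$, and test this identity against $\Phi_t(x-\cdot)$.
Taking the supremum over $\Phi$ and $t$ gives
\begin{equation}\label{pointwise}
\cM\big(T(f,g)\big)\leq|g|\,\cM f+h,
\end{equation}
where $h:=\sum_\ell|\mu_\ell|\big(\cM m_\ell+|g-c_\ell|\,\cM a_\ell\big)$. By
Lemma \ref{atom}, $\|h\|_{L^1}\leq C\|f\|_{\cH^1}\|g\|_{\BMO}$.

By homogeneity we may assume that $\|g\|_{\BMO^+}=1$. The right side of
\eqref{pointwise} is at most $(1+|g|)(\cM f+h)$, so Proposition \ref{holder}
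yields $\|T(f,g)\|_{\cH^{\log}}\leq C\|f\|_{\cH^1}$.
\end{proof}

\section{The div-curl lemma}

For Theorem \ref{divcurl} the operator $S$ is not needed, because the
differential conditions already produce molecules. We use the vector
$R=(R_1,\dots,R_n)$ of Riesz transforms, which are bounded on $L^4(\R^n)$ and
on $\cH^1(\R^n)$ \cite[Ch.~I and III]{St}.

We also use that $\langle v,u\rangle=\int uv$ whenever $u\in\cH^1$, $v\in\BMO$
and $uv\in L^1$. Indeed, this holds for bounded $v$. The truncations of a
general real $v$ are bounded in $\BMO$ and converge to $v$ against atoms, hence
against $u$, and dominated convergence applies to the integrals.

\begin{proof}[Proof of Theorem \ref{divcurl}]
Suppose first that $F$ is in $\cH^1$ and $G$ in $\BMO$. Since $R_jF_k=R_kF_j$,
we have $F=Rf$ with $f:=-\sum_jR_jF_j\in\cH^1(\R^n)$, as in \cite{BGK}.

Let $a$ be a unit atom, and put $c:=G_\Q$, $b:=G-c$ and $m:=Ra\cdot b$. The
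field $Ra$ has mean zero, $\|Ra\|_{L^4}\leq C$, and $|Ra|\leq Cw$ for
$|x|\geq2$. Thus each $R_ja$ is a molecule of bounded norm, and
$\|m\|_{L^2(1/w)}\leq C\|G\|_{\BMO}$ by \eqref{L4}.

To see that $m$ has mean zero, write $Ra=\nabla U$, where $U$ is a multiple of
$a*|x|^{1-n}$ (of $a*\log|x|$ if $n=1$). The function $U$ is bounded, and is
$O(|x|^{-n})$ at infinity. Let $\eta$ be smooth, equal to $1$ for $|x|\leq1$
and to $0$ for $|x|\geq2$. Since $b\in L^2_{\rm loc}$, we may test $\dive b=0$
against the compactly supported $W^{1,2}$ function $\eta(x/\rho)U(x)$. For
$\rho\geq2$ this gives
\[
\Big|\int\eta(x/\rho)\,m(x)\,dx\Big|
\leq C\rho^{-n-1}\int_{|x|\leq2\rho}|b|\leq C\rho^{-3/4}\|b\|_{L^4(w)},
\]
so $\int m=0$. By Lemma \ref{molecule} and rescaling, for every atom $a$ we can
therefore write $Ra\cdot G=m+c\cdot Ra$, with $c$ a constant vector and
\[
\int\Big(\cM m+\sum_j|G_j-c_j|\,\cM(R_ja)\Big)\leq C\|G\|_{\BMO}.
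\]
The products $(R_ja)G_j$ are integrable, so they agree with those defined by
\eqref{product}. An atomic decomposition of $f$ gives
$F=\sum_\ell\mu_\ell Ra_\ell$ in $\cH^1$. Summing as in the proof of
\eqref{pointwise}, with $z=G(x)$, we obtain $h\in L^1(\R^n)$, $h\geq0$, such
that
\[
\cM(F\cdot G)\leq\sum_j|G_j|\,\cM F_j+h
\leq(1+|G|)\Big(\sum_j\cM F_j+h\Big).
\]
After normalizing $G$, Proposition \ref{holder} applies with $g=|G|$.

Now suppose that $G$ is in $\cH^1$ and $F$ in $\BMO$. Put
$f_{jk}:=R_jG_k-R_kG_j\in\cH^1(\R^n)$. From $\sum_kR_kG_k=0$ we get
$G_j=\sum_kR_kf_{jk}$. Hence, with $(e_j)$ the canonical basis of $\R^n$,
\[
F\cdot G=\sum_{j<k}Rf_{jk}\cdot(F_je_k-F_ke_j).
\]
Each $Rf_{jk}$ is a curl-free field in $\cH^1$, and each $F_je_k-F_ke_j$ is
divergence-free because $\curl F=0$. So the first case applies to every term.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} S. Arias and S. Rodr\'iguez-L\'opez, \emph{Some endpoint estimates
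for bilinear Coifman-Meyer multipliers}, arXiv:2005.11771.

\bibitem{BPRS} O. Bakas, S. Pott, S. Rodr\'iguez-L\'opez and A. Sola,
\emph{Notes on $H^{\log}$: structural properties, dyadic variants, and bilinear
$H^1$-$BMO$ mappings}, arXiv:2012.02872.

\bibitem{BFG} A. Bonami, J. Feuto and S. Grellier, \emph{Endpoint for the
div-curl lemma in Hardy spaces}, Publ. Mat. \textbf{54} (2010), 341--358.

\bibitem{BGK} A. Bonami, S. Grellier and L. D. Ky, \emph{Paraproducts and
products of functions in $BMO(\R^n)$ and $H^1(\R^n)$ through wavelets},
J. Math. Pures Appl. \textbf{97} (2012), 230--241.

\bibitem{BIJZ} A. Bonami, T. Iwaniec, P. Jones and M. Zinsmeister, \emph{On the
product of functions in $BMO$ and $H^1$}, Ann. Inst. Fourier \textbf{57}
(2007), 1405--1439.

\bibitem{CW} R. R. Coifman and G. Weiss, \emph{Extensions of Hardy spaces and
their use in analysis}, Bull. Amer. Math. Soc. \textbf{83} (1977), 569--645.

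\bibitem{Do} S. Dobyinsky, \emph{La ``version ondelettes'' du th\'eor\`eme du
Jacobien}, Rev. Mat. Iberoamericana \textbf{11} (1995), 309--333.

\bibitem{FYL} X. Fu, D. Yang and Y. Liang, \emph{Products of functions in
$\BMO(\mathcal X)$ and $H^1_{\rm at}(\mathcal X)$ via wavelets over spaces of
homogeneous type}, arXiv:1506.05910.

\bibitem{Ky} L. D. Ky, \emph{Bilinear decompositions and commutators of
singular integral operators}, Trans. Amer. Math. Soc. \textbf{365} (2013),
2931--2958.

\bibitem{St} E. M. Stein, \emph{Harmonic Analysis: Real-Variable Methods,
Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{ZF} Z. Zhuang and C. Fang, \emph{Optimal bilinear decomposition of
$H^\varphi(\R^n)\times\BMO_\varphi(\R^n)$ with critical upper type index
$I(\varphi)=1$}, arXiv:2612.12744.

\end{thebibliography}

\end{document}
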